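# A short proof of the Ratner property and of disjointness of powers for time changes of bounded-type Heisenberg nilflows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Forni and Kanigowski proved that a non-trivial smooth time change of a bounded-type Heisenberg nilflow has the Ratner property, and that its distinct positive integer rescalings are disjoint. We give a short, self-contained proof of both theorems, based on one orthogonality estimate for block sums along an orbit. The proof needs only Sobolev regularity $s>5/2$, in place of $s>7/2$ and $s>9/2$.

## 1. Introduction

Let $\mathfrak H$ be the Heisenberg group, that is, $\mathbb R^3$ with the product
$$[x_1,x_2,x_3][y_1,y_2,y_3]=[x_1+y_1,\ x_2+y_2,\ x_3+y_3+x_1y_2].$$
Up to an automorphism, every lattice is $\Gamma=\mathbb Z\times\mathbb Z\times K^{-1}\mathbb Z$ for some integer $K\ge1$. Let $M=\Gamma\backslash\mathfrak H$, with a Riemannian distance $d$. A Lie algebra element $W=(w_1,w_2,w_3)$ generates the nilflow $\phi_t(\xi)=\xi\exp(tW)$. It is of *bounded type* if $w_1/w_2$ is an irrational number with bounded partial quotients.

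Let $\tau$ be a positive function in the Sobolev space $W^s(M)$ with $s>5/2$, so that $\tau$ is $C^1$. Let $(\psi_t)$ be the flow of $\tau W$. It is ergodic for the probability measure $\mu$ proportional to $\tau^{-1}\mathrm{vol}$. We call the time change *trivial* if $1/\tau-\mathrm{const}=WU$ for a continuous function $U$. (The $U$ we construct lies in $W^t(M)$ for all $t<s-1$; see §3.)

### Known results

Forni and Kanigowski [FK, Theorems 1 and 2] proved the following for $W$ of bounded type and a non-trivial time change.

- If $s>7/2$, then $(\psi_t)$ has the Ratner property.
- If $s>9/2$, then $(\psi_{pt})$ and $(\psi_{qt})$ are disjoint for distinct positive integers $p,q$.

They deduced that mixing implies mixing of all orders for these flows, and that the flows are Möbius disjoint. Dong, Kanigowski and Wei [DKW] established a related "strong R-property", again for $s>7/2$. I know of no proof of either theorem simpler than the one in [FK].

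### The result

**Theorem.** *Let $W$ be of bounded type and let $\tau\in W^s(M)$ be positive, with $s>5/2$. If the time change is not trivial, then the following hold.*

**(A)** *For all $\sigma,\varepsilon>0$ there is $\kappa>0$ such that for every $N$ there is $\delta>0$ with the following property. If $\xi,\xi'$ lie on different orbits and $d(\xi,\xi')<\delta$, then for some real $n\ge N$ and some choice of sign,*
$$d(\psi_t\xi,\ \psi_{t\pm\sigma}\xi')<\varepsilon\qquad\text{for all }t\in[n,(1+\kappa)n].$$

**(B)** *For distinct positive integers $p,q$, the only joining of $(\psi_{pt})$ and $(\psi_{qt})$ is $\mu\otimes\mu$.*

In (A), take $\sigma=1$ and restrict $t$ to the integer multiples of any $t_0>0$. This gives the property $R(t_0,\{-1,1\})$ of [FK, Definition 3.1], with $\kappa/2$ in place of $\kappa$ and with no exceptional points or times. So (A) implies the Ratner property, and the Theorem contains both main theorems of [FK].

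### What is new

The proof of the Ratner property in [FK] relies on:

- uniform bounds for ergodic integrals, obtained by representation theory and renormalization [FF];
- invariant distributions and the associated $L^2$ bounds [K, AFU];
- a quantitative density property of orbits;
- a criterion for special flows from [KK].

Their disjointness proof adds a comparison of sup norms across scales, second-order estimates, a nested case analysis, weak mixing, and a variant of the criterion of [KLU] that uses measurable selection.

Here the only tools quoted are the Denjoy–Koksma inequality, Bernstein's inequality, and textbook facts from ergodic theory and Sobolev spaces. There are three simplifications.

1. The upper bound for Birkhoff sums follows from Denjoy–Koksma by a short induction (Lemma 1).
2. The lower bound comes from correlating block sums with those of the lowest Fourier mode (Lemma 3). The same computation treats one orbit, or two orbits run at different speeds.
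3. This gives one shearing statement for arbitrary small transverse displacements (Proposition 4). Part (A) is a special case, and (B) follows directly from the ergodic theorem.

The time scale, the linearization and the first-crossing argument in §5 come from [FK]. Lemma 2 is a form of Katok's Fourier analysis of the skew shift [K]. The principle that shearing gives a joining extra invariance is Ratner's [R]; see also [KLU].

**Notation.** We write $\mathbb T=\mathbb R/\mathbb Z$ and $e(t)=e^{2\pi it}$. Sums and maxima over times start at $0$. Implied constants may depend on $M,W,\tau,s,p,q,\sigma$, but never on points.

## 2. Quadratic Weyl sums

The Denjoy–Koksma inequality [H, Ch. VI] says that if $Q$ is a continued fraction denominator of an irrational $\theta$ and $F\in C^1(\mathbb T)$, then for every $x$,
$$\Big|\sum_{m<Q}F(x+m\theta)-Q\int F\Big|\le\int|F'|.$$
Take $F=|P|^2$, where $P$ is a trigonometric polynomial. Since $\int|F'|\le2\|P\|_2\|P'\|_2\le4\pi\deg P\,\|P\|_2^2$, we get
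$$\Big|\frac1Q\sum_{m<Q}|P(x+m\theta)|^2-\|P\|_2^2\Big|\le\frac{4\pi\deg P}{Q}\,\|P\|_2^2.\tag{1}$$
This is essentially Gallagher's argument for the large sieve [G].

If $\theta$ is of bounded type, then so are its non-zero integer multiples, and every interval $[X/C_\theta,X]$ with $X\ge1$ contains a denominator of $\theta$. The next bound goes back to Hardy and Littlewood [HL].

**Lemma 1.** *Let $\alpha$ be of bounded type. For all integers $\ell\ne0$, $n\ge0$ and all real $\lambda$,*
$$\Big|\sum_{j<n}e(\ell\alpha j^2/2+\lambda j)\Big|\ll\sqrt{|\ell|n}.$$

*Proof.* Fix $\ell$ and let $\Theta_n$ be the supremum of the left side over $\lambda$. Shifting the range of summation by $m$ replaces $\lambda$ by $\lambda+\ell m\alpha$, up to a unimodular factor. So $\Theta_n$ bounds the sum over any $n$ consecutive integers.

Let $n\ge9$ and choose a denominator $Q\in[n/(9C_\alpha),n/9]$ of $\alpha$. The polynomial
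$$P(x)=\sum_{j<n}e(\ell\alpha j^2/2+\lambda j+\ell jx)$$
has $\|P\|_2^2=n$ and degree at most $|\ell|n$. By (1), some $m<Q$ satisfies $|P(m\alpha)|\le C_0\sqrt{|\ell|n}$, where $C_0\ge1$ depends only on $\alpha$.

Now $|P(m\alpha)|$ is the modulus of our sum taken over $[m,m+n)$. That sum differs from the sum over $[0,n)$ by two sums of length $m$. Hence
$$\Theta_n\le C_0\sqrt{|\ell|n}+2\max_{m\le n/9}\Theta_m .$$
For $n<9$ we have $\Theta_n\le n\le3\sqrt n$. Induction gives $\Theta_n\le3C_0\sqrt{|\ell|n}$. ∎

## 3. The return time

We may assume $w_2=1$, after moving a positive constant from $W$ to $\tau$ and, if necessary, applying the automorphism $[x_1,x_2,x_3]\mapsto[-x_1,-x_2,x_3]$. Put $\alpha=w_1$, so that $\exp W=[\alpha,1,w_3+\alpha/2]$.

Identify $z=(x,y)\in\mathbb T^2$ with $\Gamma[x,0,y/K]\in M$. This torus is a global cross-section of $(\phi_t)$ with return time $1$. Multiplying by $\exp W$ shows that the return map is $T(x,y)=(x+\alpha,\ y+Kx+\beta)$, where $\beta=K(w_3+\alpha/2)$. Thus, for $j\in\mathbb Z$,
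$$T^j(x,y)=\big(x+j\alpha,\ \ y+j(Kx+\beta)+K\alpha\, j(j-1)/2\big).\tag{2}$$
We write $S_nF=\sum_{j<n}F\circ T^j$.

The return time of $(\psi_t)$ is $f(z)=\int_0^1\tau(\phi_tz)^{-1}dt$. The Theorem is unaffected by multiplying $\tau$ by a positive constant, so we assume $\int f=1$. Since $1/\tau\in W^s(M)$, we have $f\in W^s(\mathbb T^2)$. Fix $0<\gamma<\min(1,s-5/2)$. By Cauchy–Schwarz,
$$\sum_{k\in\mathbb Z^2}|k|^{3/2+\gamma}|\hat f(k)|<\infty.\tag{3}$$

Let $\chi_{a,b}(x,y)=e(ax+by)$. By (2), $\chi_{a,b}\circ T^j$ is a unimodular multiple of $\chi_{a+jKb,\,b}$. Call $\chi_{a,b}$ *reduced* if $b\neq0$ and $0\le a/(Kb)<1$.

**Lemma 2.** *There are real continuous functions $g,h$ with $f=1+g+h\circ T-h$, such that the Fourier series of $g$ contains only reduced characters and $\sum_{a,b}|b|^{3/2+\gamma}|\hat g(a,b)|<\infty$.*

*Proof.* Suppose $b\ne0$. Then $\chi_{a,b}=\chi\circ T^j$, where $|j|\le|a|$ and $\chi$ is a unimodular multiple of a reduced character with the same $b$. By telescoping, $\chi_{a,b}=\chi+h_{a,b}\circ T-h_{a,b}$ with $\|h_{a,b}\|_\infty\le|a|$.

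Suppose $b=0$ and $a\ne0$. Then $\chi_{a,0}=h_{a,0}\circ T-h_{a,0}$ with $h_{a,0}=\chi_{a,0}/(e(a\alpha)-1)$. Bounded type gives $\|h_{a,0}\|_\infty\ll|a|$.

Multiply these identities by $\hat f(a,b)$ and sum. The series converge uniformly by (3). Finally take real parts, noting that the conjugate of a reduced character is reduced. ∎

If $g=0$, the formula
$$U(\phi_tz)=h(z)+\int_0^t\big(\tau(\phi_rz)^{-1}-1\big)\,dr$$
defines a continuous function on $M$ with $WU=1/\tau-1$. The time change is then trivial.

*Remark (not used below).* In this case $U\in W^t(M)$ for all $t<s-1$. Indeed, for $k=(a,b)$ with $b\ne0$, telescoping the Fourier coefficients of $h\circ T-h=f-1$ gives $|\hat h(k)|\le\sum_{|a'|\ge|a|}|\hat f(a',b)|$. By Cauchy–Schwarz,
$$|\hat h(k)|^2\ll|k|^{1-2s}\sum_{a'}|(a',b)|^{2s}|\hat f(a',b)|^2.$$
Also $|\hat h(a,0)|\ll|a\hat f(a,0)|$ for $a\neq0$. Summing shows that $h$, and hence $U$, is in $W^t$.

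**From now on we assume $g\ne0$.** Write $g=\sum_{b\ne0}g_b$, where $g_b=\sum_a\hat g(a,b)\chi_{a,b}$. Then $S_ng_b(x,y)=P_{b,n}(x)e(by)$, where the trigonometric polynomial $P_{b,n}$ satisfies
$$\deg P_{b,n}\le K|b|n,\qquad\|P_{b,n}\|_2^2=n\|g_b\|_2^2,\qquad\|P_{b,n}\|_\infty\le c_b\sqrt n,\tag{4}$$
with $\sum_b|b|^{1+\gamma}c_b<\infty$. The equality holds because, for reduced characters, the frequencies $a+jKb$ are all distinct. The last bound follows from (2) and Lemma 1, with $c_b\ll|b|^{1/2}\sum_a|\hat g(a,b)|$.

Put $G=\partial_yg=\sum_b2\pi ib\,g_b$. Summing (4) over $b$ gives
$$|S_ng|+|S_nG|\ll\sqrt n.\tag{5}$$
Bernstein's inequality $\|P'\|_\infty\le2\pi\deg P\,\|P\|_\infty$ likewise gives $|\partial_xS_ng|\ll n^{3/2}$. Since $|e(bv)-1-2\pi ibv|\ll|bv|^{1+\gamma}$, we conclude that for all real $u,v$,
$$S_ng\big(z+(u,v)\big)-S_ng(z)=v\,S_nG(z)+O\big(|u|n^{3/2}+|v|^{1+\gamma}n^{1/2}\big).\tag{6}$$

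## 4. The lower bound

For $A=(A_1,A_2)\in\mathbb R^2$, write $|A|=\max(|A_1|,|A_2|)$. Part (A) of the Theorem needs only the case $A_2=0$ of the next lemma.

**Lemma 3.** *Let $p<q$ be positive integers. There is $c>0$ such that, for all sufficiently large $H$, all $z_1,z_2\in\mathbb T^2$ and all $A\in\mathbb R^2$,*
$$\max_{n\le H}\big|A_1S_{pn}G(z_1)-A_2S_{qn}G(z_2)\big|\ge c\,|A|\sqrt H .$$

*Proof.* Let $F_n$ be the expression inside the modulus. Let $Q$ be a denominator of $p\alpha$ and let $N$ be an integer with $1\le N\le Q$. On sequences indexed by $0\le m<Q$, use the inner product $\langle X,Y\rangle=Q^{-1}\sum_mX(m)\overline{Y(m)}$. Define
$$X_b(m)=\frac{S_{pN}g_b(T^{pm}z_1)}{\sqrt N},\qquad Y_b(m)=\frac{S_{qN}g_b(T^{qm}z_2)}{\sqrt N},\qquad Z(m)=\frac{F_{m+N}-F_m}{\sqrt N}.$$
By (4), the sequences $X_b$ and $Y_b$ are $O(c_b)$.

Let $b_0$ be the least positive integer with $g_{b_0}\ne0$. Since $g_{-b}=\overline{g_b}$, we have
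$$Z=\sum_{|b|\ge b_0}2\pi ib\,(A_1X_b-A_2Y_b).$$
We compute $\langle Z,X_{b_0}\rangle$ term by term. By (1) and (4),
$$\langle X_{b_0},X_{b_0}\rangle=p\|g_{b_0}\|_2^2+O(N/Q).$$

Let $V$ be any other sequence $X_b$ or $Y_b$ in the sum. By (2) and (4),
$$V(m)\overline{X_{b_0}(m)}=R(m\alpha)\,e(\ell\alpha m^2/2+\lambda m),$$
where $\lambda$ is real and $R$ is a trigonometric polynomial with $\deg R=O_b(N)$ and $\|R\|_\infty=O_b(1)$. The integer $\ell$ is
$$\ell=K(b-b_0)p^2\ \ \text{if }V=X_b,\qquad\ell=K(bq^2-b_0p^2)\ \ \text{if }V=Y_b.$$
In the first case $\ell\ne0$ because $b\ne b_0$. In the second case $\ell\neq0$ because $|b|\ge b_0$ and $q>p$.

By Cauchy–Schwarz and Parseval, the moduli of the coefficients of $R$ sum to $O_b(\sqrt N)$. Expanding $R$ and applying Lemma 1 to each term gives
$$\langle V,X_{b_0}\rangle=O_b\big(\sqrt{N/Q}\big).$$
This inner product is also $O(c_b)$, and $\sum|b|c_b<\infty$. By dominated convergence,
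$$\langle Z,X_{b_0}\rangle=2\pi i\,b_0\,p\,\|g_{b_0}\|_2^2\,A_1+o(|A|)\qquad\text{as }N/Q\to0,$$
uniformly in $z_1,z_2$ and $A$.

Fix $\eta\in(0,1]$ and suppose that $|A_1|\ge\eta|A|$. Choose $Q\le H/2$ with $Q\asymp H$. Put $N=\lfloor\eta'Q\rfloor$, where the constant $\eta'>0$ is small enough in terms of $\eta$. For large $H$,
$$|A|\ll_\eta|\langle Z,X_{b_0}\rangle|\ll\max_m|Z(m)|\ll_\eta H^{-1/2}\max_{n\le H}|F_n|.$$
This proves the lemma when $|A_1|\ge\eta|A|$.

In particular, taking the pair $(q,q+1)$ and $A=(1,0)$ gives $\max_{n\le H}|S_{qn}G(z_2)|\gg\sqrt H$. Together with (5) and the triangle inequality, this settles the case $|A_1|<\eta|A|$ once $\eta$ is fixed small enough. ∎

## 5. Shearing, and the proof of (A)

Fix positive integers $p_1=p<p_2=q$.

**Proposition 4.** *For all $\sigma,\varepsilon>0$ there are $\kappa,C>0$ such that for every $N$ there is $\delta>0$ with the following property. Suppose that $d(\xi_i,\xi_i')<\delta$ for $i=1,2$, and that $\xi_1,\xi_1'$ lie on different orbits. Then there are $n\ge N$ and $\sigma_1,\sigma_2\in[-C,C]$ with $|\sigma_1-\sigma_2|=\sigma$ and*
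$$d\big(\psi_{p_it}\,\xi_i,\ \psi_{p_i(t+\sigma_i)}\,\xi_i'\big)<\varepsilon\qquad\text{for all }t\in[n,(1+\kappa)n],\ \ i=1,2.$$
*If $\xi_2=\xi_2'$, one can take $\sigma_2=0$.*

**Part (A) is the case $p_1=1$, $p_2=2$, $\xi_2=\xi_2'$.**

*Proof.* Throughout, $o(\cdot)$ refers to $\delta\to0$ and is uniform in the points.

**Step 1: the time scale.** The map $(z,r)\mapsto\psi_r(z)$ is a covering $\mathbb T^2\times\mathbb R\to M$. So we can write
$$\xi_i=\psi_{r_i}(z_i),\qquad\xi_i'=\psi_{r_i'}(z_i'),\qquad z_i'=z_i+(u_i,v_i),$$
where $0\le r_i\le\max f$ and $u_i,\ v_i,\ r_i'-r_i$ are $o(1)$. We take these three numbers to be zero if $\xi_i=\xi_i'$. By hypothesis $(u_1,v_1)\neq(0,0)$.

Put $\mathbf u=(Ku_1,Ku_2)$ and $\mathbf v=(v_1/p_1,v_2/p_2)$, and define $L>0$ by
$$\max\big(|\mathbf v|L^{1/2},\ |\mathbf u|L^{3/2}\big)=1.$$
Then $L\to\infty$ as $\delta\to0$. By (2),
$$T^jz_i'=T^jz_i+(u_i,\ v_i+jKu_i),$$
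so these two points stay $O(L^{-1/2})$-close while $j=O(L)$.

Define the drifts and the relative drift by
$$D_i(j)=S_jg(z_i')-S_jg(z_i),\qquad E(n)=\frac{D_1(p_1n)}{p_1}-\frac{D_2(p_2n)}{p_2}.$$
Let $B$ be any fixed constant and let $0\le j,k\le BL$. Applying (6) at $T^jz_i$ gives
$$D_i(j+k)-D_i(j)=(v_i+jKu_i)\,S_kG(T^jz_i)+O\big(|u_i|k^{3/2}\big)+o\big(\sqrt{k/L}\big),\tag{7}$$
where the $O$-constant does not depend on $B$. In particular, by (5),
$$|D_i(j+k)-D_i(j)|\ll_B\sqrt{k/L}.\tag{8}$$

**Step 2: $|E|$ exceeds $\sigma$ within time $O(L)$.** Use (7) with $j=p_im$ and $k=p_in$, and apply Lemma 3 at the points $T^{p_im}z_i$ with $A=\mathbf v+m\mathbf u$. For $m=O(L)$ and $H\asymp L$ we obtain
$$\max_{n\le H}|E(m+n)-E(m)|\ge\sqrt H\,\big(c|A|-C_1H|\mathbf u|\big)-o(1),\tag{9}$$
where $c$ and $C_1$ depend only on the flow and on $p,q$.

Fix an integer $J\ge\max(2,4C_1/c)$ and a constant $\Lambda\ge1$ with $c\sqrt\Lambda\ge6\sigma$. Put $H=\lceil\Lambda L\rceil$, and choose $m\in\{0,JH\}$ to maximize $|A|$. By the triangle inequality,
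$$|A|\ge\max\big(|\mathbf v|,\ JH|\mathbf u|/2\big).$$
Hence $|A|\ge L^{-1/2}$ and $C_1H|\mathbf u|\le c|A|/2$. The right side of (9) is therefore at least $c\sqrt\Lambda/2-o(1)$, which exceeds $2\sigma$ for small $\delta$. So $|E(n)|>\sigma$ for some $n\le(J+1)H$.

Let $n$ be the least such integer. Since $E(0)=0$, (8) gives $n\asymp L$ and $|E(n)|=\sigma+o(1)$. In particular $n\ge N$ when $\delta$ is small. Put
$$\sigma_2=D_2(p_2n)/p_2,\qquad\sigma_1=\sigma_2+\sigma\operatorname{sgn}E(n).$$
These numbers are bounded by (8), and $p_i\sigma_i=D_i(p_in)+o(1)$. If $\xi_2=\xi_2'$, then $\sigma_2=0$.

**Step 3: return to the flow.** Let $0<\kappa\le1$, $t\in[n,(1+\kappa)n]$ and $i\in\{1,2\}$. Write
$$r_i+p_it=S_jf(z_i)+w,\qquad j\ge0,\quad0\le w\le\max f.$$
Then $j=O(L)$, because $\min f>0$. By Lemma 2 and (5) we have $S_jf=j+O(\sqrt j)$, so
$$|j-p_in|\ll\kappa L+\sqrt L.\tag{10}$$
Since $f$ is the return time,
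$$\psi_{p_it}\,\xi_i=\psi_w(T^jz_i),\qquad\psi_{p_i(t+\sigma_i)}\,\xi_i'=\psi_{w'}(T^jz_i'),$$
where
$$w'-w=(r_i'-r_i)+p_i\sigma_i-\big(S_jf(z_i')-S_jf(z_i)\big).$$
By Lemma 2 and the uniform continuity of $h$, the last bracket equals $D_i(j)+o(1)$. By (8) and (10),
$$w'-w=D_i(p_in)-D_i(j)+o(1)=O(\sqrt\kappa)+o(1).$$

The points $T^jz_i$ and $T^jz_i'$ are $o(1)$-close, and $(z,r)\mapsto\psi_r(z)$ is uniformly continuous on compact sets. The required distance is thus less than $\varepsilon$ if we first choose $\kappa$ small, independently of $N$, and then choose $\delta$ small. ∎

## 6. Proof of (B)

Assume $p<q$ and put $\Psi_t=\psi_{pt}\times\psi_{qt}$. Give $M^2$ the maximum metric. Since $\mu$ is ergodic, almost every ergodic component of a joining is a joining. So it suffices to consider an ergodic joining $\rho$.

Fix $\sigma>0$ and put $\Phi=\psi_{p\sigma}\times\mathrm{id}$. We claim that $\Phi$ preserves $\rho$.

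Let $F\in C(M^2)$ and $\eta>0$. Choose $\varepsilon$ so that $F$ and $F\circ\Phi$ each vary by less than $\eta$ between $\varepsilon$-close points. Take $\kappa$ and $C$ from Proposition 4.

By the theorems of Birkhoff and Egorov, the time averages of $F$ and $F\circ\Phi$ under $(\Psi_t)$ converge uniformly on a set $\Omega$ with $\rho(\Omega)>0$. Hence there is $N$ with the following property. Along the orbit of any point of $\Omega$, for $n\ge N$ and $|r|\le C$, the averages of both functions over $[n+r,(1+\kappa)n+r]$ are within $\eta$ of their $\rho$-integrals. Take $\delta$ from Proposition 4 for this $N$.

Every orbit in $M$ is $\mu$-null. So $\Omega$ contains infinitely many points whose first coordinates lie on pairwise different orbits. By compactness two of them, $\xi$ and $\xi'$, are $\delta$-close. Proposition 4 gives $n\ge N$, $|\sigma_2|\le C$ and a sign such that
$$\Psi_t\xi\ \text{ is $\varepsilon$-close to }\ \Phi^{\pm1}\Psi_{t+\sigma_2}\xi'\qquad\text{for all }t\in[n,(1+\kappa)n].$$
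Average $F$ along these two curves if the sign is $+$, and average $F\circ\Phi$ if it is $-$. In either case
$$\Big|\int F\,d\rho-\int F\circ\Phi\,d\rho\Big|\le3\eta .$$
Since $F$ and $\eta$ were arbitrary, the claim follows.

As $\sigma$ was arbitrary, $\rho$ is invariant under $\psi_r\times\mathrm{id}$ for all $r>0$. For $F_1,F_2\in C(M)$, the mean ergodic theorem now gives
$$\int F_1\otimes F_2\,d\rho=\int\Big(\frac1t\int_0^tF_1\circ\psi_r\,dr\Big)\otimes F_2\,d\rho\ \longrightarrow\ \int F_1\,d\mu\int F_2\,d\mu$$
as $t\to\infty$. Hence $\rho=\mu\otimes\mu$. ∎
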